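\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n,\circ}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathfrak{g}}

\title[Coexistence in fluctuating food webs]{Coexistence in food webs with fluctuating growth rates: a necessary and sufficient condition}
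\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which food webs can be brought to stable coexistence by environmental fluctuations that are added to the growth rates and have mean zero. The number of species and the topology are arbitrary, and the functional responses may be nonlinear. The main hypothesis is that the web is connected and that one predator--prey link is stronger than the self-limitation of its two species. We prove that some stationary environment supports an exponentially stable state with all species present if and only if the model has neither a monomial Lyapunov function, as in Volterra's exclusion principle, nor a monomial Dulac function. The environment can be taken seasonal, and the effect survives small random perturbations.

For self-limited Lotka--Volterra webs of this kind the criterion is just the existence of a positive equilibrium, however unstable. Generically the basin of attraction can be made to contain any compact set of positive densities. With high probability the same holds for May's large random communities at every interaction strength above his stability threshold.
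\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hutchinson \cite{H61} proposed that a changing environment can hold together a community that would fall apart under constant conditions. Many mechanisms and examples are now known \cite{L79,AM80,BL16}. One would also like a criterion which takes a model with any number of species and says whether fluctuations can do this for it.

Most rigorous work fixes the environment and computes invasion rates \cite{SBA11,HN18a}. For white noise, Hening and Nguyen \cite{HN18b} classified in this way the Lotka--Volterra food chains with intraspecific competition. They presented their result as a step towards general food webs, and towards deciding whether stochasticity helps or hinders coexistence. Classifications have since been obtained for three species \cite{HNS22} and for Volterra--Lyapunov stable interactions \cite{RO26}. In Lotka--Volterra models the invasion rates do not change when mean-zero fluctuations are added to the growth rates. Such fluctuations are therefore usually regarded as unable to promote coexistence \cite{CH97}.

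In this paper the community is fixed and the environment is allowed to be any mean-zero stationary perturbation of the growth rates. We find exactly when one of these environments produces stable coexistence. The answer does not involve invasion rates, and it is positive for many communities in which invasion is impossible.

Let $n\geq2$, $\R^n_+=[0,\infty)^n$ and $\Rp=(0,\infty)^n$. In a constant environment the densities satisfy
\begin{equation}\label{e:det}
\dot x_i=x_if_i(x),\qquad i=1,\dots,n,
\end{equation}
where $f:\R^n_+\to\R^n$ is continuously differentiable. Put $r=f(0)$ and $A=(a_{ij})=Df(0)$. The Lotka--Volterra case is $f(x)=r+Ax$.

An \emph{environment} is a continuous $\R^n$-valued process $E$ with stationary increments such that $E(0)=0$ and $E(t)/t\to0$ almost surely. In this environment the densities obey
\begin{equation}\label{e:stoc}
\ln X_i(t)=\ln X_i(0)+\int_0^tf_i(X(s))\,ds+E_i(t),\qquad i=1,\dots,n.
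\end{equation}
If $E$ is a Brownian motion, degenerate or not, this is the type of equation studied in \cite{HN18b}, with the It\^o correction included in $f$. Colored noise and random switching of the growth rates are also covered. A \emph{seasonal environment} is a smooth $T$-periodic function $E^0$ with $E^0(0)=0$. It adds the mean-zero term $\dot E^0_i(t)$ to the $i$th growth rate. It becomes an environment in the above sense when started at a uniformly distributed phase.

\begin{deff}
A \textbf{coexistence state} is a solution $\bar X$ of \eqref{e:stoc} in $\Rp$ such that the law of $(\bar X(s+\cdot),E(s+\cdot)-E(s))$ does not depend on $s\geq0$. Let $M(t)$ be the derivative of $\ln X(t)$ with respect to $\ln X(0)$ along $\bar X$. The state is \textbf{stable} if $\limsup_{t\to\infty}t^{-1}\ln\|M(t)\|<0$ almost surely. The community is \textbf{stabilizable} if some environment admits a stable coexistence state.
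\end{deff}

\begin{deff}\label{d:stab}
A seasonal environment \textbf{stabilizes} a set $\mathcal K\subset\Rp$ if there is a closed ball $K\supset\ln\mathcal K$ which the map $\ln X(0)\mapsto\ln X(T)$ sends into the interior of $K$, with derivative of norm less than $1$ on $K$.
\end{deff}

In the situation of Definition \ref{d:stab}, all solutions with $X(0)\in\mathcal K$ converge exponentially fast to one positive periodic solution, and the community is stabilizable. Coexistence survives small random variation between years (Proposition \ref{p:robust}).

There are two classical reasons why stable coexistence may be impossible. A monomial $\prod_ix_i^{c_i}$ may be nondecreasing along \eqref{e:det}. This is Volterra's proof of competitive exclusion \cite{V28}, which Levins \cite{L79} extended to variable environments. Alternatively, the flow may never contract the measure $\prod_ix_i^{c_i-1}dx$, as in the Bendixson--Dulac test. We combine the two.

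\begin{deff}
An \textbf{obstruction} is a nonzero pair $(c,\theta)\in\R^n\times[0,\infty)$ such that
\begin{equation}\label{e:obs}
\Phi(x):=\sum_{i=1}^nc_if_i(x)+\theta\sum_{i=1}^nx_i\frac{\partial f_i}{\partial x_i}(x)\geq0\qquad\text{for all }x\in\Rp .
\end{equation}
\end{deff}

We say that species $p\neq q$ form a \emph{strong pair} if
\begin{equation}\label{e:strong}
-a_{pq}a_{qp}>|a_{pp}a_{qq}|.
\end{equation}
For example, a predator with a Holling type I or II response and no direct intraspecific competition forms a strong pair with its prey.

\begin{asp}\label{a:web}
The matrix $A$ is irreducible and has a strong pair. Some diagonal entry of $A$ is nonzero, and the range of $A$ contains a vector with positive entries.
\end{asp}

The condition on the range is automatic when $A$ is invertible. A second assumption will give large basins of attraction. In it the strong pair may arise indirectly, through other species, so it can hold in purely competitive communities. We write $A_{IJ}$ for the submatrix with rows $I$ and columns $J$.

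\begin{asp}\label{a:self}
\begin{enumerate}
\item All $a_{ii}$ are negative, all principal minors of $A$ are nonzero, and the graph whose edges are the pairs with $a_{ij}a_{ji}\neq0$ is connected.
\item There are an ordered set $I'$, possibly empty, and distinct $p,q\notin I'$ with the following properties. The leading principal minors of $-A_{I'I'}$ are positive. The principal submatrix of $A$ on $I'\cup\{p,q\}$ is irreducible. The numbers $s_{ij}=a_{ij}-A_{iI'}A_{I'I'}^{-1}A_{I'j}$ satisfy
\[
s_{pp}<0,\qquad s_{qq}<0,\qquad -s_{pq}s_{qp}>s_{pp}s_{qq}.
\]
\end{enumerate}
\end{asp}

Given (1), any strong pair satisfies (2) with $I'=\emptyset$. Our main result is that obstructions are the only thing that prevents stable coexistence.

\begin{thm}\label{t:main}
\begin{itemize}
\item[(i)] A community that has an obstruction is not stabilizable.
\item[(ii)] Suppose that Assumption \ref{a:web} holds and there is no obstruction. Then every point of $\Rp$ has a neighborhood which is stabilized by some seasonal environment.
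\item[(iii)] If in addition Assumption \ref{a:self} holds, then every compact subset of $\Rp$ is stabilized by some seasonal environment.
\end{itemize}
In particular, under Assumption \ref{a:web} the community is stabilizable if and only if it has no obstruction.
\end{thm}

For Lotka--Volterra systems the criterion is explicit.

\begin{thm}\label{t:LV}
Let $f(x)=r+Ax$, and put $x^*=-A^{-1}r$ when $A$ is invertible.
\begin{itemize}
\item[(i)] Suppose that $A$ is irreducible and has a strong pair. The community is stabilizable if and only if
\begin{equation}\label{e:LV}
\det A\neq0,\qquad x^*\in\Rp,\qquad \sum_{i=1}^na_{ii}x_i^*<0 .
\end{equation}
\item[(ii)] Under Assumption \ref{a:self} the community is stabilizable if and only if $x^*\in\Rp$. In that case every compact subset of $\Rp$ is stabilized by some seasonal environment.
\item[(iii)] Fix $\sigma>1$ and let $A=-\Id+H$, where the entries of $H$ are independent $N(0,\sigma^2/n)$ variables. With probability tending to $1$ as $n\to\infty$, the matrix $A$ satisfies Assumption \ref{a:self}, so that (ii) applies simultaneously for all $r$.
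\end{itemize}
\end{thm}

\begin{rmk}
In a constant environment $x^*$ is linearly stable when every eigenvalue of $\diag(x^*)A$ has negative real part. Condition \eqref{e:LV} only asks that the eigenvalues be nonzero and have negative \emph{sum}. Part (iii) concerns the regime in which May \cite{M72} found the equilibrium $(1,\dots,1)$ to be unstable.
\end{rmk}

\begin{rmk}
A stable coexistence state need not attract every positive initial condition, so this notion is not the strong stochastic persistence of \cite{HN18a,HN18b}. In Example \ref{ex:igp} stable coexistence occurs although neither consumer can invade.
\end{rmk}

The closest earlier result is the theorem of Arnold, Crauel and Wihstutz \cite{ACW83}: a linear system can be stabilized by mean-zero noise in its matrix exactly when its trace is negative. See also Meerkov \cite{Me80} on periodic forcing. There the noise acts on the entries of the matrix. Here it acts only on the $n$ growth rates, and it changes the linearization only through the densities it produces. Ferraro et al.\ \cite{FGMSA26} found that time-varying \emph{interactions} move May's bound. Periodic forcing of large networks is considered in \cite{NC26}, and seasonal rock--paper--scissors models in \cite{SZN26}. We know of no earlier necessary and sufficient condition of the kind in Theorem \ref{t:main}.

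Section \ref{s:math} sets up the framework and states the propositions behind the theorems. Section \ref{s:prop} shows that \eqref{e:strong} is sharp and works out examples. Section \ref{s:disc} discusses the results. The main proofs are in Appendix \ref{s:proofs}.

\section{Mathematical framework}\label{s:math}

We work with $y=\ln x$ and Euclidean norms. Put
\[
F(y)=f(e^{y_1},\dots,e^{y_n}),\qquad J(y)=DF(y).
\]
Then \eqref{e:obs} reads $c\cdot F+\theta\tr J\geq0$, and $\dot M=J(\ln\bar X)M$.

For a bounded measurable $u:[0,T]\to\R^n$, let $\phi^u$ be the time-$T$ map of
\begin{equation}\label{e:z}
\dot z=F(z+u(t)).
\end{equation}
It is defined on the open set of initial points whose solutions exist up to time $T$. Let $\cP$ be the set of all these maps, for all $T\geq0$. It is closed under composition, and also under conjugation by translations, because $\phi^u(z+a)=\phi^{u+a}(z)+a$. By Gronwall's inequality, if $u_m\to u$ boundedly and almost everywhere, then $\phi^{u_m}\to\phi^u$ in $C^1$ on compact subsets of the domain of $\phi^u$. The substitution $z=\ln X-E$ shows that the time-$T$ map of \eqref{e:stoc} is $\phi^E+E(T)$.

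\begin{prop}\label{p:robust}
Suppose that $\phi\in\cP$ maps a closed ball $K$ into its interior and $\|D\phi\|<1$ on $K$. Then some seasonal environment $E^0$ stabilizes $e^K$, and the community is stabilizable. Moreover, there is $\eta>0$ with the following property. As long as a continuous path $E$ satisfies
\begin{equation}\label{e:near}
\sup_{0\leq s\leq T}|E(mT+s)-E(mT)-E^0(s)|\leq\eta,\qquad m=0,1,2,\dots,
\end{equation}
the solutions started in $e^K$ remain in a fixed compact subset of $\Rp$ and approach each other at a fixed exponential rate.
\end{prop}

\begin{proof}
Write $\phi=\phi^u$. Approximate $u$ boundedly and almost everywhere by smooth functions supported in $(0,T)$, and extend them periodically. The hypotheses on $\phi$ are open in $C^1(K)$, so they hold for $\phi^{E^0}$ when $E^0$ is a close enough approximation. The fixed point of this contraction gives a periodic solution with all Floquet multipliers inside the unit circle. Started at a uniform phase, it is a stable coexistence state. By the same continuity, for small $\eta$ the yearly maps under \eqref{e:near} are contractions of $K$ with a common constant, and the solutions and their derivatives are uniformly bounded within each year.
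\end{proof}

\begin{rmk}\label{r:random}
If the yearly increments of $E$ are independent, identically distributed and satisfy \eqref{e:near}, the transition operator of $\ln X(mT)$ contracts the Wasserstein distance on $K$. Hence $X(mT)$ converges in law, exponentially fast, to a unique invariant probability measure on $e^K$. If $E$ is $E^0$ plus $\eps$ times a Brownian motion, then with probability tending to $1$ as $\eps\to0$, \eqref{e:near} holds for $\exp(c_0/\eps^2)$ years, for some $c_0>0$.
\end{rmk}

A strong environment can hold the community at one state for a while and then move it quickly to another. Accordingly, a \emph{schedule} is a finite list $\s=((y^1,t_1),\dots,(y^m,t_m))$ of states $y^l\in\R^n$ and times $t_l\geq0$. Its drift and its matrix are
\[
d(\s)=\sum_lt_lF(y^l),\qquad G(\s)=e^{t_mJ(y^m)}\cdots e^{t_1J(y^1)}.
\]
The forcing that repeats a schedule periodically has mean zero exactly when $d(\s)=0$. So we look for a schedule with $d(\s)=0$ and $\|G(\s)\|<1$.

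\begin{deff}
The community is \textbf{cone-free} if, for each $1\leq k\leq n-1$, the only closed convex cones in $\wedge^k\R^n$ invariant under all the maps $\wedge^kG(\s)$ are $\{0\}$ and the whole space.
\end{deff}

This condition is known from bilinear control theory \cite{CCSV21}. It excludes cooperative and competitive systems, among others.

\begin{prop}\label{p:steer}
Suppose that the community is cone-free and has no obstruction. There is $\rho>0$ such that for all $z,z'\in\R^n$ some $\phi\in\cP$ satisfies $\phi(z)=z'$ and $\|D\phi\|\leq1/2$ on the closed ball of radius $\rho$ around $z$.
\end{prop}

\begin{prop}\label{p:cone}
A community that satisfies Assumption \ref{a:web} and has no obstruction is cone-free.
\end{prop}

\begin{prop}\label{p:collapse}
Under Assumption \ref{a:self}, for every closed ball $K$ and every $\eps>0$ there is $\phi\in\cP$, defined on $K$, with $\|D\phi\|\leq\eps$ on $K$.
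\end{prop}

\begin{rmk}
The absence of an obstruction gives a schedule with zero drift that contracts volume. A strong pair lets the environment turn expanding directions into contracting ones at a bounded cost in drift. The contraction of volume can then be shared among all directions. This last step adapts an idea of Ma\~n\'e and of Bochi and Viana \cite{BV05}, in the form used by Bochi and Morris \cite{BM15} for the lower spectral radius. Proposition \ref{p:collapse} is proved by eliminating the species one at a time. The easier case of that argument is a nonlinear analogue of a theorem of Fisher and Fuller \cite{FF58}.
\end{rmk}

\section{Properties of the criterion}\label{s:prop}

An obstruction with $\Phi>0$ also excludes irregular forms of coexistence, such as chaotic ones.

\begin{prop}\label{p:ae}
Let $(c,\theta)$ be an obstruction and let $E$ be a continuous path with $E(0)=0$ and $E(t)=o(t)$. For Lebesgue almost every initial condition the following holds. If the solution exists for all $t\geq0$ and $\ln X(t)=o(t)$, then $t^{-1}\int_0^t\Phi(X(s))\,ds\to0$. If $\Phi>0$, such a solution spends a vanishing fraction of time in each compact subset of $\Rp$.
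\end{prop}

\begin{proof}
For $\theta=0$ this follows at once from \eqref{e:stoc}. Otherwise normalize $\theta=1$ and write $Y_t(y)$ for $\ln X(t)$ started at $y$. The injective map $Y_m$ has Jacobian determinant
\[
\exp\Big(\int_0^m\Phi(X(s))\,ds-c\cdot(Y_m(y)-y-E(m))\Big).
\]
Fix $\eps>0$ and put $\eta=\eps/(4|c|+1)$. Consider the set of $y$ with $|y|\leq\eta m$, $|Y_m(y)|\leq\eta m$ and $\int_0^m\Phi\geq\eps m$. For large $m$ the determinant is at least $e^{\eps m/4}$ there, so the set has measure at most $(2\eta m)^ne^{-\eps m/4}$. The Borel--Cantelli lemma gives the claim along integer times, which suffices because $\Phi\geq0$.
\end{proof}

\subsection{Weak predator--prey pairs}

The right side of \eqref{e:strong} cannot be multiplied by any constant smaller than $1$.

\begin{prop}\label{p:sharp}
Let $0<\varrho<1$ and $0<3\eps<1-\varrho$, and put
\[
A=\begin{pmatrix}-1&-\varrho&0&0\\ \varrho&-1&-\eps&0\\0&-\eps&-1&-2\\0&0&-2&-1\end{pmatrix},\qquad r=-A(1,1,1,1)^\top .
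\]
This Lotka--Volterra community is irreducible and satisfies \eqref{e:LV}, but it is not stabilizable.
\end{prop}

\begin{proof}
We have $\det A=-3(1+\varrho^2)-\eps^2\neq0$, so \eqref{e:LV} holds. The linearized equation is $\dot v=A\diag(X)v$. With $v=Aw$ it becomes $\dot w_i=X_i(Aw)_i$. Start at $w=(0,0,1,-1)$ and put $m=\min(w_3,-w_4)$. Suppose that at some time $m>0$ and
\[
|w_1|\leq m,\qquad|w_2|\leq m,\qquad w_3\leq3m .
\]
Then whichever of $w_3$ and $-w_4$ equals $m$ has positive derivative. If one of the three inequalities is an equality, its left side has negative derivative. So the inequalities persist and $m\geq1$ for all time, in any environment. Thus $M(t)$ does not tend to zero.
\end{proof}

\subsection{Case study: many consumers of one resource}

Let $R$ be a logistic resource eaten by $m$ consumers with Holling type II responses. With positive parameters and suitable units,
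\[
f_0=b-aR-\sum_{j=1}^m\frac{x_j}{k_j+R},\qquad f_j=\beta_j\Big(\frac R{k_j+R}-\delta_j\Big),\quad j=1,\dots,m.
\]
Let $\mathcal D\subset\R^m$ be the convex set of vectors $\big(\int\frac R{k_j+R}\,d\nu\big)_{j\leq m}$, where $\nu$ ranges over finitely supported probability measures on $(0,\infty)$ with mean less than $b/a$.

\begin{prop}
This community is stabilizable if and only if $(\delta_1,\dots,\delta_m)$ lies in the interior of $\mathcal D$. The interior is nonempty whenever the $k_j$ are distinct.
\end{prop}

\begin{proof}
Assumption \ref{a:web} holds, since the range of $A$ contains $(1,0,\dots,0)$ and $(-a,\beta_1/k_1,\dots,\beta_m/k_m)$. The function $\Phi$ is affine in $x_1,\dots,x_m$. The coefficient of $x_j$ is $(k_j+R)^{-1}(\theta R/(k_j+R)-c_0)$, which is nonnegative for all $R$ exactly when $c_0\leq0$. The remaining part of $\Phi$ is $c_0(b-aR)-\theta aR+\sum_{j\geq1}c_jf_j(R)$. Hence an obstruction exists if and only if
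\[
\lambda(aR-b)+\sum_{j\geq1}c_jf_j(R)\geq0\qquad\text{for all }R>0
\]
for some $\lambda\geq0$ and $(c_1,\dots,c_m)\neq0$. By Lagrange duality, such a $\lambda$ exists exactly when $\sum_{j\geq1}c_j\int f_j\,d\nu\geq0$ for every $\nu$ with mean less than $b/a$. A nonzero $c$ with this property exists exactly when $\delta$ is not interior to $\mathcal D$. For distinct $k_j$ the functions $1$ and $R/(k_j+R)$ are linearly independent on $(0,b/a)$, so $\mathcal D$ lies in no hyperplane.
\end{proof}

For this model the proposition makes exact the principle of \cite{L79,AM80} that independent nonlinearities act as additional resources.

\subsection{Omnivory and intransitive competition}

\begin{example}\label{ex:igp}
Consider a plant, a herbivore and an omnivore with
\[
f(x)=\Big(13-x_1-x_2-x_3,\ \ -1+\frac{x_1}4-x_3,\ \ -5+\frac{x_1}2+\frac{x_2}4\Big).
\]
The equilibrium $x^*=(8,4,1)$ is unstable because $\det A=3/16>0$. The omnivore has invasion rate $-3/4$ at $(4,9,0)$, and the herbivore has invasion rate $-3/2$ at $(10,0,3)$. So each consumer excludes the other. Nevertheless, Theorem \ref{t:LV}(i) shows that the three species coexist stably in a suitable environment.
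\end{example}

\begin{example}
Suppose that three species of a Lotka--Volterra community compete as in the model of May and Leonard \cite{ML75}. That is, the corresponding block of $-A$ has rows $(1,\alpha,\beta)$, $(\beta,1,\alpha)$ and $(\alpha,\beta,1)$. Assume $0<\beta<1<\alpha$ and $\alpha\beta<1$. Taking $I'$ to be the first of them gives
\[
s_{pp}=s_{qq}=\alpha\beta-1<0,\qquad -s_{pq}s_{qp}=(\alpha-\beta^2)(\alpha^2-\beta)>(1-\alpha\beta)^2 .
\]
So Theorem \ref{t:LV}(ii) applies to every community that contains such a triple and satisfies Assumption \ref{a:self}(1). This includes the May--Leonard model itself with $\alpha+\beta>2$, where in a constant environment almost every solution tends to the boundary.
\end{example}

\section{Discussion}\label{s:disc}

For the food chains of \cite{HN18b} and the systems of \cite{RO26}, coexistence is decided by whether a linear system has a positive solution. In those classes a positive equilibrium is automatically stable. Theorem \ref{t:LV} shows that the same test decides whether stable coexistence is possible in far more general webs, once the environment may vary. Omnivory, alternative stable states, intransitive cycles and large size are then no barrier. For nonlinear responses the linear system is replaced by the convex condition \eqref{e:obs}.

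This is consistent with \cite{CH97}, because the mechanism does not rely on recovery from rarity. The environment makes different species abundant at different times, so their effects on the community are applied in a definite order. The stability of a product of matrices depends on that order, and one strong predator--prey link gives enough freedom to exploit it.

The theorems have limits. They are existence results: the environment is adapted to the community, and we give no bound on its amplitude or period. Densities can be very low during part of the year. The basin in Definition \ref{d:stab} refers to solutions started at the beginning of a year. Unbounded noise can eventually drive the community out of it, although for weak white noise this takes exponentially long (Remark \ref{r:random}). It would be useful to know the smallest amplitude that suffices, and to find the criterion for nonlinear communities that are not cone-free.

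\appendix
\section{Proofs}\label{s:proofs}

We start with the two propositions behind Theorem \ref{t:main}(ii).

\begin{lm}\label{l:turn}
Suppose that the community is cone-free. There is $C_0\geq1$ such that for all $1\leq k\leq n-1$ and all unit vectors $\omega,\omega'\in\wedge^k\R^n$, some schedule $\s$ satisfies
\[
\langle\omega',\wedge^kG(\s)\,\omega\rangle=0,\qquad |d(\s)|\leq C_0,\qquad\|G(\s)^{\pm1}\|\leq C_0 .
\]
\end{lm}

\begin{proof}
The closed convex cone generated by the orbit of $\omega$ is invariant and nonzero, so it is the whole space. Hence the scalar product is positive for some schedule $\s_+$ and negative for some schedule $\s_-$. The same two schedules work for all pairs near $(\omega,\omega')$, so by compactness finitely many schedules serve for all pairs. Multiplying the times of $\s_\pm$ by a factor in $[0,1]$ joins $G(\s_\pm)$ continuously to $\Id$. The scalar product vanishes somewhere on one of these two paths, and $d$, $G$ and $G^{-1}$ are bounded on the finitely many paths.
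\end{proof}

\begin{proof}[Proof of Proposition \ref{p:steer}]
Consider the convex cone in $\R^{n+1}$ generated by $(0,1)$ and the vectors $(F(y),\tr J(y))$. As there is no obstruction, it lies in no closed half-space, so it equals $\R^{n+1}$. Note that $\ln\det G(\s)=\sum_lt_l\tr J(y^l)$. Writing $(0,-1)$ and $(\pm e_i,0)$ as elements of the cone and rescaling times, we obtain two facts.
\begin{itemize}
\item[(a)] For every $L>0$ there is a schedule $\s_0$ with $d(\s_0)=0$ and $\ln\det G(\s_0)\leq-L$.
\item[(b)] There is $C_1$ such that every $v\in\R^n$ is the drift of a schedule with states in a fixed finite set, total time at most $C_1|v|$, and $\ln\|G\|\leq C_1|v|$.
\end{itemize}

For a matrix $G$ with $\det G>0$ and singular values $s_1\geq\dots\geq s_n$, define
\[
\Psi(G)=\sum_{k=1}^{n-1}\Big(\ln\|\wedge^kG\|-\frac kn\ln\det G\Big).
\]
Each term is nonnegative, subadditive under products, and at most $n\ln(s_1/s_n)$. So there is $k$ with $\ln(s_k/s_{k+1})\geq n^{-3}\Psi(G)$. By the singular value decomposition,
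\[
\wedge^kG=\|\wedge^kG\|\,(\omega\omega'^\top+R),\qquad|\omega|=|\omega'|=1,\qquad\|R\|=s_{k+1}/s_k\leq1 .
\]
Let $G'$ be the matrix of the schedule that Lemma \ref{l:turn} gives for $\omega,\omega'$. The leading term of $\wedge^k(GG'G)$ vanishes, so
\[
\|\wedge^k(GG'G)\|\leq3\,\frac{s_{k+1}}{s_k}\,\|\wedge^kG\|^2\,\|\wedge^kG'\| .
\]
Using subadditivity for the other terms of $\Psi$, we get
\begin{equation}\label{e:double}
\Psi(GG'G)\leq(2-n^{-3})\Psi(G)+C_2,
\end{equation}
where $C_2$ depends only on $n$ and $C_0$.

Take $\s_0$ from (a) with $L>n(\ln C_0+C_0C_1)$. Given $\s_p$, let $\s_{p+1}$ consist of two copies of $\s_p$ with the schedule of $G'$ between them, where $G=G(\s_p)$. Then
\[
|d(\s_p)|\leq2^pC_0,\qquad\ln\det G(\s_p)\leq2^p(n\ln C_0-L),\qquad\Psi(G(\s_p))=o(2^p),
\]
the last by \eqref{e:double}. For $|v|\leq1$, append to $\s_p$ the schedule from (b) with drift $v-d(\s_p)$, and call the result $\s^v$. Since $\ln\|G\|\leq n^{-1}\ln\det G+\Psi(G)$,
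\[
\ln\|G(\s^v)\|\leq2^p\big(\ln C_0-L/n+C_0C_1+o(1)\big)+C_1 .
\]
Fix $p$ so large that $\|G(\s^v)\|\leq1/4$ for all $|v|\leq1$. These schedules have drift $v$, bounded total time, and states in a fixed finite set.

Let $\bar y(t)$ be the step function that runs through $\s^v$. Given $z$, put $\bar z(t)=z+\int_0^tF(\bar y(s))\,ds$ and $u=\bar y-\bar z$. Then $\bar z$ solves \eqref{e:z}, so $\phi^u(z)=z+v$ and $D\phi^u(z)=G(\s^v)$. The difference $w$ between another solution and $\bar z$ satisfies $\dot w=F(\bar y+w)-F(\bar y)$, which does not involve $z$. By Gronwall's inequality and the continuity of $J$, there is $\rho>0$, independent of $z$ and $v$, such that $\|D\phi^u\|\leq1/2$ on the closed $\rho$-ball around $z$. This ball is mapped into the $\rho$-ball around $z+v$. Composing finitely many such maps reaches any $z'$.
\end{proof}

From now on $A_j$ denotes the $j$th column of $A$ and $M_j=A_je_j^\top$. Let $y^{j,\eps}$ be the vector with $j$th entry $\ln\eps$ and all other entries $2\ln\eps$. Since $f$ is $C^1$ at the origin,
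\begin{equation}\label{e:low}
\eps^{-1}\big(F(y+y^{j,\eps})-r\big)\longrightarrow e^{y_j}A_j\qquad\text{as }\eps\to0,
\end{equation}
in $C^1$ on compact sets. In particular $\eps^{-1}J(y^{j,\eps})\to M_j$.

\begin{proof}[Proof of Proposition \ref{p:cone}]
Let $\g$ be the Lie algebra generated by the matrices $J(y)$. By \eqref{e:low} it contains every $M_j$.

\emph{Step 1: $\g$ acts irreducibly on $\R^n$.} Let $U\neq\{0\}$ be an invariant subspace. If $v\in U$ and $v_j\neq0$, then $A_j=M_jv/v_j\in U$. As $A$ is irreducible, $U$ contains all columns of $A$. Hence it contains a vector $w$ with negative entries. If $c\perp U$, then $c^\top J(y)w=0$ for all $y$, so
\[
c\cdot F(y)=\lim_{t\to\infty}c\cdot F(y+tw)=c\cdot r .
\]
If $c\neq0$, then $(c,0)$ or $(-c,0)$ is an obstruction. Therefore $U=\R^n$.

\emph{Step 2: $\g=\mathfrak{gl}_n(\R)$.} Choose $l$ with $a_{ll}\neq0$. Then $M_l/a_{ll}$ is a projection of rank one. In this step we use a basis in which it equals $e_1e_1^\top$. Split each $Y\in\g$ as $Y_-+Y_0+Y_+$, where $Y_-$ and $Y_+$ are the off-diagonal parts of the first column and the first row. These are the components of $Y$ in the eigenspaces of $[e_1e_1^\top,\cdot\,]$, so they belong to $\g$. Let $V=\{v\perp e_1:ve_1^\top\in\g\}$. For $v\in V$ we have $Y_0v\in V$, because $[Y_0,ve_1^\top]=(Y_0v-Y_{11}v)e_1^\top$. Also $Y_-e_1\in V$, $Y_-v=0$ and $Y_+v\in\R e_1$. So $\R e_1\oplus V$ is invariant, and Step 1 gives $e_ie_1^\top\in\g$ for all $i$. The transposed algebra is irreducible as well, so $e_1e_i^\top\in\g$. These matrices generate $\mathfrak{gl}_n(\R)$.

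A subspace of $\wedge^k\R^n$ invariant under all $\wedge^ke^{tJ(y)}$, $t\geq0$, is invariant under the induced action of $\g$. As $\wedge^k\R^n$ is an irreducible $\mathfrak{gl}_n(\R)$-module, such a subspace is zero or everything.

\emph{Step 3: there is no invariant cone.} Label the strong pair $1,2$. We have $e^{tM_j}=\Id+\tau_jM_j$ with $\tau_j=\int_0^te^{sa_{jj}}ds$. The matrix $W=e^{tM_1}e^{tM_2}$ is a limit of matrices $G(\s)$. It is the identity on $\{v_1=v_2=0\}$. The $2\times2$ matrix $\bar W$ that it induces on $(v_1,v_2)$ has positive determinant, and
\[
\det(\Id+\bar W)=\tau_1\tau_2\Big[\Big(\frac2{\tau_1}+a_{11}\Big)\Big(\frac2{\tau_2}+a_{22}\Big)+a_{12}a_{21}\Big].
\]
As $t\to\infty$ we have $2/\tau_j+a_{jj}\to|a_{jj}|$. By \eqref{e:strong} we can fix $t$ with $\det(\Id+\bar W)<0$. Then $W$ is diagonalizable, with simple eigenvalues $\lambda<-1<\mu<0$ and the eigenvalue $1$ repeated $n-2$ times. For $1\leq k\leq n-1$, the eigenvalues of $\wedge^kW$ lie in $\{1,\mu,\lambda\mu,\lambda\}$ and include $\lambda$. Hence $|\lambda|^{-m}(\wedge^kW)^m$ tends to a nonzero projection $Q$ along even $m$, and to $-Q$ along odd $m$.

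Let $\cC\neq\{0\}$ be a closed convex invariant cone. Then $\pm Q\cC\subset\cC$. The invariant subspace $\cC-\cC$ is everything, so $Q\cC\neq\{0\}$. The invariant subspace $\cC\cap(-\cC)$ is therefore nonzero, and so it is everything.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:collapse}]
Let $\cS$ be the set of $C^1$ maps of $\R^n$ that can be approximated in $C^1$, on every compact set, by maps $\phi+v$ with $\phi\in\cP$ and $v\in\R^n$. It contains the translations and is closed under composition and local $C^1$ limits. We must show that it contains the zero map.

\emph{Step 1: elementary maps.} Put $\alpha_j=-a_{jj}>0$. The flow of $\dot y=e^{y_j}A_j$ is
\begin{equation}\label{e:flow}
\psi_j^t(y)=y+h_j^t(y_j)A_j,\qquad h_j^t(\xi)=\alpha_j^{-1}\ln(1+\alpha_jte^\xi),\qquad t\geq0 .
\end{equation}
Take $u(s)=y^{j,\eps}-sr$ on $[0,t/\eps]$. Then $\zeta=z-sr$ solves $\dot\zeta=F(\zeta+y^{j,\eps})-r$, so \eqref{e:low} gives $\psi_j^t\in\cS$.

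For $I\subset\{1,\dots,n\}$ let $P_I$ be the span of the $A_j$, $j\in I$, and let $N_I=\{y:y_j=0\text{ for }j\in I\}$. These subspaces are complementary because $\det A_{II}\neq0$. Let $\Pi_I$ be the projection onto $N_I$ along $P_I$. Subtracting $\alpha_j^{-1}\ln(\alpha_jt)A_j$ from \eqref{e:flow} and letting $t\to\infty$ shows that $\Pi_{\{j\}}=\Id+M_j/\alpha_j\in\cS$. We have $\Pi_\emptyset=\Id$, and our aim is $\Pi_{\{1,\dots,n\}}=0\in\cS$.

\emph{Step 2: adding one species.} Suppose $\Pi_I\in\cS$ and $k\notin I$. Put $b=\Pi_IA_k$. Its $k$th entry is the pivot
\[
b_k=a_{kk}-A_{kI}A_{II}^{-1}A_{Ik},
\]
a ratio of principal minors and hence nonzero. We claim that $\Pi_{I\cup\{k\}}\in\cS$ provided the following holds.
\begin{itemize}
\item[$(*)$] For each $R>0$, some map in $\cS$ acts on $N_I$ as $y\mapsto y+g(y_k)b$, where $-1<b_kg'<0$ on $[-R,R]$.
\end{itemize}
Indeed, after a translation we may assume $g(0)=0$. The map preserves $N_I$ and acts on the $k$th coordinate by $\chi(\xi)=\xi+b_kg(\xi)$. Its $m$th iterate on $N_I$ is $y\mapsto y+b_k^{-1}(\chi^m(y_k)-y_k)b$, and $\chi^m\to0$ in $C^1[-R,R]$. Composing with $\Pi_I$ and using that $R$ is arbitrary, we find that $\cS$ contains $y\mapsto\Pi_Iy-b_k^{-1}(\Pi_Iy)_kb$. This map is $\Pi_{I\cup\{k\}}$.

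If $b_k<0$, then $(*)$ holds for $\Pi_I\circ\psi_k^\eps$ with $\eps$ small, where $g=h_k^\eps$.

\emph{Step 3: an amplifier.} Let $I',p,q$ be as in Assumption \ref{a:self} and put $I_0=I'\cup\{p,q\}$. The successive pivots along $I'$ are negative. So are $s_{pp}$, $s_{qq}$ and $s_{qq}-s_{qp}s_{pq}/s_{pp}$. By Step 2, $\cS$ contains $\Pi_{I_0}$ and
\[
W=\Pi_{I'\cup\{q\}}\Pi_{I'\cup\{p\}} .
\]
The map $W$ is the identity on $N_{I_0}$. It sends $P_{I_0}$ into the line $P_{I_0}\cap N_{I'\cup\{q\}}$. For a vector on this line, the two projections change the coordinates $(y_p,y_q)$ as follows:
\[
(1,0)\mapsto(0,-s_{qp}/s_{pp})\mapsto(\lambda,0),\qquad\lambda=\frac{s_{pq}s_{qp}}{s_{pp}s_{qq}}<-1 .
\]
Hence $\lambda^{-m}W^m$ converges to a matrix $Q\neq0$ that vanishes on $N_{I_0}$ and has range in $P_{I_0}$.

\emph{Step 4: positive pivots.} Suppose that $I\supset I_0$ is a proper subset, $A_{II}$ is irreducible, and $\Pi_I\in\cS$. By connectedness there are $k\notin I$ and $i\in I$ with $a_{ki}a_{ik}\neq0$. The submatrix on $I\cup\{k\}$ is again irreducible. By induction it suffices to prove $(*)$ for this $k$, and we may assume $b_k>0$.

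Call a product of maps $\Pi_{\{j\}}$, $j\in I$, a word. The linear span of the words is the unital algebra generated by the $M_j$, $j\in I$. Since
\[
M_{j_0}M_{j_1}\cdots M_{j_l}=a_{j_0j_1}\cdots a_{j_{l-1}j_l}A_{j_0}e_{j_l}^\top
\]
and $A_{II}$ is irreducible, this span contains $A_je_l^\top$ for all $j,l\in I$. The matrix $Q\neq0$ vanishes on $N_I$ and has range in $P_I$, so $e_l^\top QA_j\neq0$ for some $j,l\in I$. Then
\[
e_k^\top(A_ie_l^\top)\,Q\,(A_je_i^\top)A_k=a_{ki}\,(e_l^\top QA_j)\,a_{ik}\neq0 .
\]
By bilinearity there are words $L',L''$ with $e_k^\top L''QL'A_k\neq0$. Put $L_m=L''W^mL'\in\cS$ and $\beta_m=e_k^\top L_mA_k$. Since $\lambda<-1$, we have $\beta_m\to-\infty$ along the even or along the odd integers.

Each $L_m$ fixes $N_I$ pointwise and satisfies $\Pi_IL_m=\Pi_I$. For $y\in N_I$ it follows that
\[
\Pi_I\circ\psi_k^\eps\circ L_m\circ\psi_k^\delta(y)=y+\Big[h_k^\delta(y_k)+h_k^\eps\big(y_k+\beta_mh_k^\delta(y_k)\big)\Big]b .
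\]
Take $\delta=2e^R/|\beta_m|$ and let $\beta_m\to-\infty$. Then $h_k^\delta\to0$ and $\beta_mh_k^\delta(\xi)\to-2e^{R+\xi}$, locally in $C^1$. After composing on the right with $\Pi_I$, we obtain in the limit an element of $\cS$ that acts on $N_I$ as $y\mapsto y+g(y_k)b$, with
\[
g(\xi)=h_k^\eps(\xi-2e^{R+\xi}).
\]
On $[-R,R]$ we have $g'<0$, and $g'\to0$ uniformly as $\eps\to0$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Let $\bar X$ be a coexistence state and $\bar Y=\ln\bar X$. The law of $\bar Y(t)$ does not depend on $t$, so
\begin{equation}\label{e:mean}
\frac1t\int_0^tF(\bar Y(s))\,ds=\frac{\bar Y(t)-\bar Y(0)-E(t)}t\longrightarrow0\quad\text{in probability.}
\end{equation}
If $\theta>0$, Liouville's formula and \eqref{e:obs} give $\theta\ln\det M(t)\geq-\int_0^tc\cdot F(\bar Y(s))\,ds$. Passing to a subsequence along which \eqref{e:mean} holds almost surely, we get $\limsup t^{-1}\ln\det M(t)\geq0$. So the state is not stable.

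If $\theta=0$, then $\Phi=c\cdot f\geq0$. Stationarity, \eqref{e:mean} and bounded convergence give $\E\min(\Phi(\bar X(0)),1)=0$. By continuity of paths, almost surely $\bar Y(t)$ minimizes $c\cdot F$ for all $t$. Thus $c^\top J(\bar Y(t))=0$ and $c^\top M(t)=c^\top\neq0$. Again the state is not stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii) and (iii)]
By Proposition \ref{p:cone}, Proposition \ref{p:steer} applies. Taking $z'=z$ in it and using Proposition \ref{p:robust} proves (ii).

For (iii), let $K$ be a closed ball with center $z$ and radius $R$. By Proposition \ref{p:collapse} there is $\phi\in\cP$ with $\|D\phi\|\leq\min(1,\rho/R)$ on $K$. Follow $\phi$ by the map of Proposition \ref{p:steer} that sends $\phi(z)$ to $z$. The composition fixes $z$ and has derivative of norm at most $1/2$ on $K$. Now apply Proposition \ref{p:robust}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LV} (i)]
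We show that, for any $A$, \eqref{e:LV} holds exactly when there is no obstruction. If $c^\top A=0$ with $c\neq0$, then $(c,0)$ or $(-c,0)$ is an obstruction. If $A$ is invertible, then
\[
\Phi(x)=w\cdot(x-x^*)+\theta\sum_ia_{ii}x_i,
\]
where $w=A^\top c$ is arbitrary. If $x_i^*\leq0$, the choice $w=e_i$, $\theta=0$ is an obstruction. If $\sum_ia_{ii}x_i^*\geq0$, so is the choice $w=-(a_{ii})_i$, $\theta=1$. Conversely, assume \eqref{e:LV} and $\Phi\geq0$. Evaluating at $x^*$ gives $\theta=0$, and then $w=0$ because $x^*$ is an interior point.

Under the hypotheses of (i), condition \eqref{e:LV} implies Assumption \ref{a:web}. The claim follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LV} (ii)]
We have just seen that there is an obstruction if $x^*\notin\Rp$. Let $x^*\in\Rp$. The translation by $tr$, $t\geq0$, is a local $C^1$ limit of maps in $\cP$: let all entries of a constant $u$ tend to $-\infty$. So is $\psi_j^t$: take $u=e_j\ln(1/\eps)$ on $[0,\eps t]$.

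The vectors $r,A_1,\dots,A_n$ generate $\R^n$ as a convex cone, since $A$ is invertible and $r+\sum_jx_j^*A_j=0$. By \eqref{e:flow}, a suitable $\psi_j^t$ moves a given point by any nonnegative multiple of $A_j$, and $\|D\psi_j^t\|\leq1+|A_j|/\alpha_j$ everywhere. Hence any point can be sent to any other by a limit of maps in $\cP$ whose derivative is bounded by $L=\prod_j(1+|A_j|/\alpha_j)$.

Let $K$ be a closed ball with center $z$. Take $\phi$ from Proposition \ref{p:collapse} with $\eps=1/(2L)$, and follow it by such a map sending $\phi(z)$ to $z$. A close approximation of the composition in $\cP$ satisfies the hypotheses of Proposition \ref{p:robust}.
\end{proof}

It remains to treat random communities. Put $B=-A=\Id-H$ and $\nu=\sigma^2/n$. Fix $\vartheta\in(\sigma^{-2},1)$, let $N=\lfloor\vartheta n\rfloor$, and let $B_N$ be the leading $N\times N$ block of $B$. We say that an event holds with high probability if its probability tends to $1$ as $n\to\infty$.

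We use two standard facts. First, $\|B\|\leq1+3\sigma$ with high probability. Second, the circular law: for an $N\times N$ matrix with independent $N(0,1/N)$ entries, the empirical distribution of the eigenvalues converges weakly in probability to the uniform law on the unit disc \cite{TV10}. The next lemma is also standard, and its proof uses the method of \cite{TV10}.

\begin{lm}\label{l:det}
There is $\kappa>0$ such that $|\det B_N|\geq e^{\kappa N}$ with high probability.
\end{lm}

\begin{proof}
Let $s=\sigma\sqrt\vartheta>1$. The mean of $\ln|1-sz|$ over the unit disc is $2\kappa:=\int_0^12t\ln_+(st)\,dt>0$. Let $\lambda_i$ be the eigenvalues and $s_1\geq\dots\geq s_N$ the singular values of $B_N$. For fixed $\delta\in(0,1)$, Weyl's inequality and the circular law give, with high probability,
\[
\sum_i\ln\max(s_i,\delta)\geq\sum_i\ln\max(|\lambda_i|,\delta)\geq\tfrac32\kappa N .
\]
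The left side exceeds $\ln|\det B_N|$ by $\sum_i\ln_+(\delta/s_i)$, which we now bound.

For a matrix with linearly independent rows, the sum of the inverse squares of the singular values equals $\sum_id_i^{-2}$, where $d_i$ is the distance from row $i$ to the span of the others. For $B_N$ we have $\PP\{d_i\leq t\}\leq t/\sqrt\nu$, so $s_N\geq n^{-3}$ with high probability. For $6\leq j<N$, delete $l=\lfloor j/2\rfloor$ rows. Each distance is then the norm of a shifted Gaussian vector in dimension $l+1$, so $\E d_i^{-2}\leq1/(\nu(l-1))$. At least $l$ singular values of the smaller matrix are at most $s_{N-j}$. Hence $\E s_{N-j}^{-2}\leq Cn^2/j^2$, and Jensen's inequality gives
\[
\E\sum_{j\geq6}\ln_+\frac\delta{s_{N-j}}\leq\frac12\sum_{j\geq1}\ln\Big(1+\frac{C\delta^2n^2}{j^2}\Big)\leq C'\delta n .
\]
By Markov's inequality, $\sum_i\ln_+(\delta/s_i)>\kappa N/2$ has probability at most $C''\delta+o(1)$. As $\delta$ is arbitrary, the lemma follows.
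\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LV} (iii)]
Almost surely all entries and principal minors of $A$ are nonzero, and with high probability all $a_{ii}$ are negative. So we only have to find $I'$, $p$ and $q$.

Let $I$ be a set chosen from the entries of a leading block of $H$, and let $i,j$ be indices outside that block. Condition on the block and put $R=B_{II}^{-1}$. The Schur complement of $B_{II}$ in $B$ has entries $\delta_{ij}-Z_{ij}$, where
\[
Z_{ij}=H_{ij}+H_{iI}RH_{Ij}.
\]
Given also the column $H_{Ij}$, the variable $Z_{ij}$ is centered Gaussian with variance $\gamma_j=\nu(1+|RH_{Ij}|^2)$. Define $\tau=\tau(I)$ by $\tau^2=\nu+\nu^2\|R\|_{HS}^2$, using the Hilbert--Schmidt norm. Conditionally on the block,
\begin{equation}\label{e:mom}
\E\gamma_j=\tau^2,\qquad\E\gamma_j^2\leq3\tau^4,\qquad\E Z_{jj}^4\leq9\tau^4 .
\end{equation}

\emph{Step 1: a set with negative pivots and large $\tau$.} Let $\eta=\min(\kappa,1)/2$ and $\tau_0=(\ln n)^{-1/3}$. Start with $I=\emptyset$ and examine $j=1,\dots,N$ in turn. Add $j$ to $I$ if $|Z_{jj}|\leq\eta$, and reject it otherwise. Stop as soon as $\tau(I)>\tau_0$. At every stage the leading principal minors of $B_{II}$ are products of numbers in $[1-\eta,1+\eta]$, so they are positive.

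By \eqref{e:mom}, the number $m$ of rejected indices has mean at most $9N(\tau_0/\eta)^4$. So $m\leq n(\ln n)^{-7/6}$ with high probability. If the procedure never stops, then at the end $\det B_{II}\leq e^{\eta N}$ and $\|R\|\leq n$. The Schur complement of $B_{II}$ in $B_N$ is then an $m\times m$ matrix of norm at most $\|B\|+n\|B\|^2$. Outside an event of vanishing probability this gives $|\det B_N|\leq e^{\eta N+o(n)}$, contrary to Lemma \ref{l:det}. So the procedure stops with high probability.

When $j$ is added, the block inversion formula changes $R\oplus0$ by
\[
(1-Z_{jj})^{-1}\begin{pmatrix}RH_{Ij}\\1\end{pmatrix}\begin{pmatrix}H_{jI}R&1\end{pmatrix}.
\]
Hence $\tau$ increases by at most $\gamma_j+\gamma_j'$, where $\gamma_j'=\nu(1+|H_{jI}R|^2)$ has the same conditional law as $\gamma_j$. Before stopping, each of these exceeds $n^{2/3}$ with probability at most $3n^{-4/3}$. So with high probability the final set $I'$ satisfies
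\begin{equation}\label{e:tau}
(\ln n)^{-1/3}\leq\tau\leq3n^{2/3}.
\end{equation}

\emph{Step 2: a pair.} Condition on $B_N$, assume \eqref{e:tau}, and take distinct $p,q>N$. By \eqref{e:mom} and the Paley--Zygmund and Markov inequalities, $\gamma_p$ and $\gamma_q$ lie in $[\tau^2/2,24\tau^2]$ independently, each with probability at least $1/24$. Condition on columns $H_{I'p},H_{I'q}$ for which this happens. Then $(Z_{pp},Z_{pq})$ and $(Z_{qp},Z_{qq})$ are independent centered Gaussian vectors with variances $\gamma_p,\gamma_q$ and a common correlation $\varrho$. Changing the signs of both $Z_{pq}$ and $Z_{qp}$ does not affect Assumption \ref{a:self}(2), so we may assume $\varrho\geq0$.

Standard Gaussians with correlation $\varrho\geq0$ can be written as $U$ and $V=\varrho U+\sqrt{1-\varrho^2}\,U'$, with $U'$ an independent standard Gaussian. If $U\geq0$ and $U'\geq1$, then $V\geq\min(U,1)$. Put $\bar\tau=\min(\tau,1)$. Apply this observation to the first vector on the event $1-\bar\tau^2/400<Z_{pp}<1$, and to the second on the event $1\leq-Z_{qq}/\sqrt{\gamma_q}\leq2$. With probability at least $c_1\bar\tau^2\tau^{-1}e^{-1/\tau^2}$, where $c_1>0$ is an absolute constant, we get
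\[
0<1-Z_{pp}<\frac{\bar\tau^2}{400},\qquad Z_{pq}\geq\frac{\bar\tau}{14},\qquad0<1-Z_{qq}\leq1+10\tau,\qquad Z_{qp}\leq-\frac\tau2 .
\]
On this event the numbers $s_{ij}=Z_{ij}-\delta_{ij}$ satisfy $s_{pp}<0$, $s_{qq}<0$ and
\[
s_{pp}s_{qq}\leq\frac{11\tau\bar\tau}{400}<\frac{\tau\bar\tau}{28}\leq-s_{pq}s_{qp}.
\]
By \eqref{e:tau}, given $B_N$ a pair therefore succeeds with probability at least $c_2n^{-2/3}$, for some $c_2>0$. The indices above $N$ contain $\lfloor(n-N)/2\rfloor$ disjoint pairs, and these succeed independently given $B_N$. With high probability one of them does, which proves Assumption \ref{a:self}(2).
\end{proof}

\end{document}
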